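\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal}
\newcommand{\f}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\vac}{|0\rangle}

\title[Scattering matrices without regularity]{Boundary transfer matrices and scattering matrices without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

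\begin{document}

\begin{abstract}
For a regular R-matrix, Vlaar showed that the transport matrices of the boundary quantum KZ equations at shift parameter $1$ are values of Sklyanin's transfer matrix. We remove the regularity assumption for quantum affine algebras of all types. For arbitrary finite-dimensional irreducible local spaces, and for untwisted or twisted reflection equations, each of these transport matrices is a universal polynomial in Laurent coefficients of transfer matrices. The polynomial is given explicitly by tau functions of a simply-laced loop group, and it also applies to periodic chains. We further show that for reflecting chains a single value of a transfer matrix suffices only in the regular case.
\end{abstract}

\maketitle

\section{Introduction}

An inhomogeneous integrable spin chain carries two natural families of commuting operators. The \emph{transfer matrices} $\ca T(u;\bm z)$ are obtained by sending an auxiliary particle through the chain and taking a trace; for two reflecting boundaries they are due to Sklyanin \cite{Sk}. The \emph{scattering matrices} $\ca A_i(\bm z)$ are obtained by sending the $i$-th particle of the chain itself on a round trip. They are the transport matrices of the quantum Knizhnik-Zamolodchikov (qKZ) equations \cite{FR}, or of Cherednik's boundary qKZ equations \cite{Ch}, at shift parameter $p=1$. This paper is about computing the second family from the first.

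\subsection{The connection for regular R-matrices}

An R-matrix is \emph{regular} if, suitably normalized, it equals the flip $P$ at coinciding spectral parameters. For periodic chains with a regular R-matrix, Gaudin \cite[Ch.~10]{G} observed that
\begin{equation}\label{gaudin}
\ca T(z_i;\bm z)\propto \ca A_i(\bm z).
\end{equation}
Vlaar \cite[Thm.~3.13]{V} proved \eqref{gaudin} for reflecting chains, extending the $U_q(\widehat{\f{sl}}_2)$ case in \cite{SV}. He also obtained $\ca A_i(\bm z)^{-1}$ at the reflected value of the spectral parameter. His theorem assumes equal local spaces, untwisted reflection equations and regularity. The removal of the first two assumptions is proposed in \cite[Sec.~5]{V}.

Appel and Vlaar have since constructed K-matrices \cite{AV1,AV2} and boundary transfer matrices \cite{AV3} for arbitrary finite-dimensional modules of quantum loop algebras. In this generality regularity is the serious obstacle. For transcendental $q$, the R-matrix of an irreducible module $V$ with itself is regular exactly if $V$ is \emph{real}, i.e.\ $V\otimes V$ is irreducible \cite{KKKO}. Non-real modules were found by Leclerc \cite{L} and exist already for $U_q(\widehat{\f{sl}}_3)$ \cite{BC}. For periodic chains of evaluation modules in type A the two families can also be compared on Bethe vectors \cite{TV}. We know of no earlier expression for $\ca A_i$ in terms of transfer matrices that is valid for all irreducible local spaces, even in the periodic case.

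\subsection{The connection without regularity}

Let $\f g$ be any affine Kac-Moody algebra, untwisted or twisted, and let $0<|q|<1$. We show that to each finite-dimensional irreducible $U_q'(\f g)$-module $V$ one can attach finitely many numbers $c$, elements $\lambda_c$ of a simply-laced root lattice, and a constant $\kappa\neq0$, such that
\begin{equation}\label{intro}
\ca A_i(\bm z)=\kappa\prod_c\,\langle\lambda_c|\prod_p \exp\Bigl(\Res_{u=0}\,\ca T_p(z_i+c+u;\bm z)\,E_p(u)\Bigr)\vac
\end{equation}
whenever the $i$-th local space is $V$ (Thm.~\ref{thm:main}). Here $p$ runs through a finite ordered set, the $\ca T_p$ are linear combinations of transfer matrices with finite-dimensional auxiliary spaces, and the $E_p(u)$ are level one vertex operators. The exponentials terminate, so the right-hand side is a polynomial in Laurent coefficients of transfer matrices. This polynomial does not depend on the length of the chain, the other local spaces or the boundary conditions. It follows that every joint eigenvector of the transfer matrices is an eigenvector of all scattering matrices, whether or not a Bethe ansatz is available.

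We also prove that \eqref{gaudin} itself cannot be extended. If the R-matrix of $V$ is not regular, then \eqref{gaudin} fails on all sufficiently long reflecting chains $V^{\otimes N}$, for every choice of auxiliary module and every normalization (Thm.~\ref{thm:sharp}).

The proof of \eqref{intro} realizes $V$ inside a cluster of regular sites. The scattering matrix of the cluster is a product of residues of transfer matrices, but the individual residues become singular when the sites are brought to their final positions. We rewrite the product as an integral over fixed contours, in which the limit can be taken.

The representation-theoretic input is the description of the Grothendieck ring by copies of the coordinate ring of a unipotent group. It is due to Hernandez and Leclerc \cite{HL} in type ADE; we use the general version, with pole orders of R-matrices, of Kashiwara, Kim, Oh and Park \cite{KKOP2}. The idea of assembling transfer matrices into a loop group element comes from the theory of $q$-opers \cite{FRS}. Matrix elements such as those in \eqref{intro} are the tau functions of soliton theory, cf.\ \cite{SW}.

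\subsection{Outline}

Section \ref{sec:T} treats periodic and reflecting transfer matrices together. Section \ref{sec:A} contains the main theorem and its counterpart for $\ca A_i^{-1}$. In Section \ref{sec:sharp} we show that regularity is necessary for \eqref{gaudin}, and Section \ref{sec:outlook} lists what is not covered. In Appendix \ref{app} we deduce the required pole estimates from \cite{KKOP2}.

\subsection{Some notational conventions}

Spectral parameters are written additively. ``Generic'' means outside a countable union of proper analytic subsets. Subscripts indicate the tensor factors in which an operator acts, and $t$, $t_X$ denote full and partial transposition. The symbol $\propto$ means equality up to a nonzero scalar meromorphic function.

\section{Commuting transfer matrices}\label{sec:T}

\subsection{R-matrices}

Fix $q$ with $0<|q|<1$ and a value of $\log q$. The algebra $U_q'(\f g)$ has generators $\mathsf e_b,\mathsf f_b,\mathsf t_b^{\pm1}$ and coproduct
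\[
\Delta\mathsf e_b=\mathsf e_b\otimes\mathsf t_b^{-1}+1\otimes\mathsf e_b,\qquad
\Delta\mathsf f_b=\mathsf f_b\otimes1+\mathsf t_b\otimes\mathsf f_b,\qquad \Delta\mathsf t_b=\mathsf t_b\otimes\mathsf t_b .
\]
By a \emph{module} we mean a subquotient of a tensor product of finite-dimensional irreducible representations of type 1. Let $\ca K$ be the complexified Grothendieck ring. It has the irreducible modules as a basis and is generated by the fundamental modules.

The shifted module $X_u$ is obtained by rescaling $\mathsf e_b,\mathsf f_b$ by $e^{u/h},e^{-u/h}$, where $h$ is the height of the basic imaginary root. Let $X^\vee$ be the dual for which $\ev:X\otimes X^\vee\to\C$ and $\coev:\C\to X^\vee\otimes X$ are module maps. Then $X^{\vee\vee}\cong X_\varpi$ for a constant $\varpi$ with $\mathrm{Re}\,\varpi<0$.

Of the two universal R-matrices $\ca R$ and $\ca R_{21}^{-1}$, one acts on $X_u\otimes Y$ as a power series in $e^{u/h}$. We denote this action by $R_{XY}(u)$ and \emph{do not renormalize it}. It converges for $\mathrm{Re}\,u\ll0$ and extends to a generically invertible meromorphic function on $\C$ (see \cite{FR,KS}, or Appendix \ref{app}). It is natural in $X$ and $Y$, the map $\check R_{XY}(u)=PR_{XY}(u):X_u\otimes Y\to Y\otimes X_u$ is a module map, $R_{X_v,Y_w}(u)=R_{XY}(u+v-w)$, and
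\begin{gather}
\label{hex} R_{X\otimes X',Y}=R_{XY}R_{X'Y},\qquad R_{X,Y\otimes Y'}=R_{XY'}R_{XY},\\
\label{unit} R_{YX}(-u)R_{XY}(u)=\rho_{XY}(u)\,\Id
\end{gather}
for a scalar function $\rho_{XY}$ which is multiplicative in $X$ and $Y$. Naturality with respect to $\ev$ gives
\begin{equation}\label{cross}
R_{XY}^{t_X}=R_{X^\vee Y}^{-1},\qquad R_{YX^\vee}=(R_{YX}^{-1})^{t_X},\qquad \rho_{XY}\,\rho_{X^\vee Y}=1 .
\end{equation}
In particular $\rho_{XY}$ has period $\varpi$.

\subsection{Boundary conditions}

A \emph{boundary datum} consists of generically invertible meromorphic functions $S_{YX}(u)\in\End(Y\otimes X)$ and $K^\pm_X(u)\in\End(X)$, natural in the modules $X,Y$, such that
\begin{gather}
\nonumber S_{Y_v,X_w}(u)=S_{YX}(u+v+w),\qquad K^\pm_{X_v}(u)=K^\pm_X(u+v),\\
\label{Sfus} S_{Y\otimes Y',X}=S_{YX}S_{Y'X},\qquad S_{Y,X\otimes X'}=S_{YX}S_{YX'},\\
\label{Kfus}
\begin{aligned}
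K^-_{X\otimes X'}(u)&=K^-_X(u)S_{XX'}(2u)K^-_{X'}(u),\\
K^+_{X\otimes X'}(u)&=K^+_X(u)S_{X'X}(2u)K^+_{X'}(u).
\end{aligned}
\end{gather}
The matrix $S_{YX}$ describes the crossing of $Y$ with the reflected particle $X$. By \eqref{Sfus} and \eqref{Kfus}, each of these operators is the identity if one of its modules is trivial. Naturality of $K^\pm$ with respect to $\check R$ yields the two reflection equations, for example
\begin{equation}\label{RE}
R_{XY}(u-v)K^-_X(u)S_{XY}(u+v)K^-_Y(v)=K^-_Y(v)S_{YX}(u+v)K^-_X(u)R_{XY}(u-v).
\end{equation}

\subsubsection{Periodic systems}
Take $S=\Id$ and $K^-=\Id$, and let $K^+$ be an element of the Cartan torus.

\subsubsection{Reflecting systems}
Let $\sigma$ be a diagram automorphism with $\sigma^2=1$. Let $\bar X$ be the pull-back of $X$ under the involution
\[
\psi:\quad \mathsf e_b\mapsto-\mathsf f_{\sigma b},\qquad \mathsf f_b\mapsto-\mathsf e_{\sigma b},\qquad \mathsf t_b\mapsto\mathsf t_{\sigma b}^{-1}.
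\]
This operation reverses tensor products and signs of shifts, and $R_{\bar Y\bar X}(u)=R_{XY}(u)$. A boundary datum is \emph{reflecting} if $S_{YX}=R_{Y\bar X}$. Then \eqref{RE} is the twisted reflection equation. If there is an isomorphism $C:\bar V\to V$, then $CK_V^-$ and $K^+_VC^{-1}$ satisfy the untwisted reflection equations of \cite{V}.

\begin{remark}
For untwisted $\f g$ and transcendental $q$, reflecting data are supplied by the universal K-matrices of quantum symmetric pairs \cite{AV1,AV2}, in the gauge where
$\Delta K=(1\otimes K)\cdot(\psi\otimes1)(\ca R)\cdot(K\otimes1)$.
In the reflecting case the two conditions \eqref{Kfus} coincide. They are satisfied by $\psi(K)$ or by $K^{-1}$, according to the convention for $\ca R$.

These K-matrices are defined as formal series, but they converge. On an irreducible $X$ each is a scalar series $k_X$ times a rational function of $e^{u/h}$ \cite{AV2}. By \eqref{Kfus} with $X'=X^\vee$, the product $k_Xk_{X^\vee}$ is meromorphic in $e^{u/h}\in\C$. Hence so is $k_X(u)/k_X(u+\varpi)$, and therefore $k_X$. Only the axioms of a boundary datum are used below.
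\end{remark}

\subsubsection{The dual K-matrix}
Fix a boundary datum. Put $K'_X(u)=(K^+_{X^\vee}(u)^{-1})^t$, which is natural in $X$. Since $\ev\,K^+_{X\otimes X^\vee}=\ev$, we have
\begin{equation}\label{Kprime}
\ev\,K^+_X(u)S_{X^\vee X}(2u)=\ev\,K'_X(u).
\end{equation}
Write $S_{YX}=\sum s'\otimes s''$ and $S_{Y^\vee X}=\sum(\tilde s')^t\otimes\tilde s''$, with equal arguments. Naturality of $S$ with respect to $\ev$ and $\coev$ gives
\begin{equation}\label{skew}
\sum\tilde s's'\otimes s''\tilde s''=\Id=\sum s'\tilde s'\otimes\tilde s''s''.
\end{equation}
For $Y=X$, \eqref{Kprime} says that $K'_X=\sum\tilde s'K^+_X\tilde s''$. Hence $\sum s'K'_Xs''=K^+_X$, that is,
\begin{equation}\label{phi}
\Tr_0 K'_0(u)S_{10}(2u)P_{01}=K^+_1(u).
\end{equation}
This is the relation by which $K'$ is defined in \cite{V}.

\subsection{Transfer matrices}

For modules $X$ and $W$ define
\begin{equation}\label{T}
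\ca T_X(u)=\Tr_X K'_X(u)S_{WX}(u)K^-_X(u)R_{XW}(u)\in\End(W).
\end{equation}
This is meromorphic in $u$ and natural in $W$. The next statement goes back to \cite{Sk}; for its universal form see \cite{AV3}. We include a proof from our axioms.

\begin{prop}\label{prop:hom}
The operators $\ca T_X(u)$ generate a commutative algebra $B\subset\End(W)$. The assignment $[X]\mapsto\ca T_X$ extends to an algebra homomorphism $\xi\mapsto\ca T_\xi$ from $\ca K$ to the $B$-valued meromorphic functions.
\end{prop}

\begin{proof}
All four factors in \eqref{T} are natural in $X$, so $\ca T_X$ is additive on short exact sequences. To prove multiplicativity, absorb the generic parameter $u$ into the auxiliary modules and evaluate all matrices at $0$. Consider the linear map
\[
G_{X,W}=P\,K^+_XS_{WX}K^-_X:\ W\otimes X\to X\otimes W,
\]
which is natural in $W$. By \eqref{Sfus} and \eqref{Kfus}, $K^+_{X\otimes Y}S_{W,X\otimes Y}K^-_{X\otimes Y}$ equals
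\[
K^+_XS_{YX}K^+_YS_{WX}S_{WY}K^-_XS_{XY}K^-_Y
=(K^+_XS_{YX}S_{WX}K^-_X)(K^+_YS_{WY}S_{XY}K^-_Y).
\]
Therefore $G$ satisfies the cyclicity axiom for categorical traces (cf.\ \cite{PS}):
\begin{equation}\label{G}
G_{X\otimes Y,W}=G_{X,Y\otimes W}\,G_{Y,W\otimes X}.
\end{equation}
Let $\iota_X=(1\otimes\check R_{XW})(\coev\otimes1):W\to X^\vee\otimes W\otimes X$, a module map. By \eqref{Kprime} we have $\ca T_X=(\ev\otimes1)\,G_{X,X^\vee\otimes W}\,\iota_X$. In the product $\ca T_X\ca T_Y$, use naturality to move $\iota_X$ to the right and the evaluation map of $Y$ to the left. The result is
\[
(\ev_{X\otimes Y}\otimes1)\;G_{X,\,Y\otimes Y^\vee\otimes X^\vee\otimes W}\;G_{Y,\,Y^\vee\otimes X^\vee\otimes W\otimes X}\;(1\otimes\iota_X\otimes1)\,\iota_Y ,
\]
which equals $\ca T_{X\otimes Y}$ by \eqref{G} and \eqref{hex}. Commutativity follows because $X_v\otimes Y\cong Y\otimes X_v$ for generic $v$.
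\end{proof}

\section{Inhomogeneous transfer matrices and scattering matrices}\label{sec:A}

A \emph{chain} is given by modules $V_1,\dots,V_N$ and inhomogeneities $\bm z\in\C^N$. Its state space is $W=(V_1)_{z_1}\otimes\dots\otimes(V_N)_{z_N}$, and \eqref{T} becomes
\begin{equation}\label{Tz}
\begin{aligned}
\ca T_X(u;\bm z)=\Tr_0\;&K'_0(u)S_{10}(z_1+u)\cdots S_{N0}(z_N+u)\\
&\cdot K^-_0(u)R_{0N}(u-z_N)\cdots R_{01}(u-z_1),
\end{aligned}
\end{equation}
where $0$ labels $X$. Write $R_{ij}=R_{V_iV_j}(z_i-z_j)$, $S_{ji}=S_{V_jV_i}(z_j+z_i)$ and $K_i^\pm=K^\pm_{V_i}(z_i)$. The \emph{scattering matrices} are
\begin{equation}\label{A}
\ca A_i(\bm z)=R_{i,i-1}\cdots R_{i1}\,K^+_i\,S_{1i}\cdots S_{i-1,i}\,S_{i+1,i}\cdots S_{Ni}\,K_i^-\,R_{iN}\cdots R_{i,i+1}.
\end{equation}
They are natural in $V_i$. For equal local spaces and untwisted reflection equations, \eqref{Tz} and \eqref{A} agree up to scalars with the transfer matrix and the $p=1$ transport matrices of \cite{V}, by \eqref{unit}.

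\subsection{Regular sites and fusion}

Call a module $V$ \emph{regular} if $R_{VV}(u)=u^{-d}(\eta P+O(u))$ for some $d\in\Z$ and $\eta\ne0$. Vlaar's argument applies to a regular site in any chain.

\begin{prop}\label{prop:reg}
If $V_i$ is regular, with $d,\eta$ as above, then
\[
\ca T_{V_i}(z_i+u;\bm z)=u^{-d}\bigl(\eta\,\ca A_i(\bm z)+O(u)\bigr),
\]
provided that all factors of \eqref{Tz} other than $R_{0i}$ are holomorphic at $z_i$.
\end{prop}

\begin{proof}
Let the subscripts $<$ and $>$ denote the tensor products of the sites before and after $i$. Put $D=S_{>i}K^-_iR_{i>}$. Naturality of $S$ with respect to $\check R_{i<}$ gives the Yang-Baxter equation $S_{<0}S_{i0}R_{i<}=R_{i<}S_{i0}S_{<0}$. Hence, at spectral parameter $z_i$,
\begin{align*}
K'_0S_{<0}S_{i0}S_{>0}K_0^-R_{0>}P_{0i}R_{0<}&=K'_0S_{<0}S_{i0}R_{i<}P_{0i}D\\
&=R_{i<}\,(K'_0S_{i0}P_{0i})\,S_{<i}D .
\end{align*}
By \eqref{phi}, the trace over $0$ is $\ca A_i(\bm z)$.
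\end{proof}

This proof uses only \eqref{phi} and a Yang-Baxter equation. It is therefore also valid for matrices that do not come from a quantum affine algebra.

\begin{lem}\label{lem:fus}
Let $\ca A$ be the scattering matrix of the site obtained by merging the consecutive sites $i,\dots,i'$ of a chain into their tensor product. Then
\[
\ca A_i\cdots\ca A_{i'}=\prod_{i\le j<l\le i'}\rho_{V_jV_l}(z_j-z_l)\cdot\ca A .
\]
\end{lem}

\begin{proof}
By induction it suffices to merge two sites $X,Y$ in $W_<\otimes X\otimes Y\otimes W_>$. We absorb the inhomogeneities into the modules and omit tensor signs in subscripts. Then
\[
\ca A_X=\check R_{X,W_<}G_{X,W_<YW_>}\check R_{X,YW_>},\qquad
\ca A_Y=\check R_{Y,W_<X}G_{Y,W_<XW_>}\check R_{Y,W_>}.
\]
By \eqref{hex} and \eqref{unit}, $\check R_{X,YW_>}\check R_{Y,W_<X}=\rho_{XY}\,\check R_{Y,W_<}\otimes\check R_{X,W_>}$. Moving these two factors outwards by naturality of $G$ gives
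\[
\ca A_X\ca A_Y=\rho_{XY}\,\check R_{X,W_<}\check R_{Y,W_<}\;G_{X,YW_<W_>}G_{Y,W_<W_>X}\;\check R_{X,W_>}\check R_{Y,W_>}.
\]
Now apply \eqref{hex} and \eqref{G}.
\end{proof}

\subsection{Root modules}

We need some notation for a simple Lie algebra $\f s$ of type ADE. Normalize the invariant form so that roots have square length 2. Let $\theta$ be the Chevalley involution, and choose positive root vectors $E_\beta$ with $(E_\beta,\theta E_\beta)=-1$. Let $\sN$ be the corresponding maximal unipotent group. After fixing an order of the positive roots, each $x\in\sN$ is uniquely of the form
\[
x=\prod_\beta\exp\bigl(y_\beta(x)E_\beta\bigr).
\]
The algebra $\C[\sN]$ is graded by the root lattice, with $y_\beta$ of weight $\beta$. The letter $\alpha$ denotes a simple root; $y_\alpha:\sN\to\C$ is then a group homomorphism. A function is \emph{left} or \emph{right $\alpha$-invariant} if it is invariant under left or right multiplication by $\exp(\C E_\alpha)$, respectively.

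The following statement is derived from \cite{KKOP2} in Appendix \ref{app}. For $\f g$ untwisted of type ADE, $\f s$ is the underlying finite-dimensional Lie algebra.

\begin{prop}\label{prop:input}
There exist a Lie algebra $\f s$ as above, a subgroup $\Gamma\subset\C$, a set $\ca I$ of irreducible modules, and algebra homomorphisms
\[
\C[\sN]\to\ca K,\qquad f\mapsto f^{(m)}\qquad(m\in\Z),
\]
with values in the span of $\ca I$, which have the following properties.
\begin{enumerate}
\item[(a)] We have $y_\alpha^{(m)}=[L_{\alpha,m}]$ with $L_{\alpha,m}\in\ca I$ and $L_{\alpha,m+1}\cong L_{\alpha,m}^\vee$. We call $L=L_{\alpha,m}$ a \emph{root module} of charge $\gamma_L=(-1)^m\alpha$. It satisfies $R_{LL}(u)=u^{-1}(\eta_LP+O(u))$ with $\eta_L\neq0$.
\item[(b)] For root modules $L,L'$, the function $u^{(\gamma_L,\gamma_{L'})}\rho_{LL'}(u)$ is holomorphic and nonzero at $u=0$.
\item[(c)] Let $L=L_{\alpha,n}$ and let $f$ have weight $\beta$. In each of the following cases, $f^{(m)}$ is a linear combination of classes of modules $X\in\ca I$ with $R_{XL}(u)=O(u^{-d})$:
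\[
\begin{array}{ll}
d=0 & \text{if } m>n, \text{ or if } m=n \text{ and } f \text{ is left $\alpha$-invariant};\\[2pt]
d=(-1)^m(\beta,\gamma_L) & \text{if } m<n-1, \text{ or if } m=n-1 \text{ and } f \text{ is right $\alpha$-invariant}.
\end{array}
\]
\item[(d)] For $X,Y\in\ca I$, the functions $R_{XY}$ and $\rho_{XY}^{\pm1}$ are holomorphic outside $\Gamma$.
\item[(e)] Every module is a subquotient of a tensor product
\begin{equation}\label{M}
M=(L_1)_{c_1}\otimes\dots\otimes(L_k)_{c_k}
\end{equation}
of shifted root modules, in which any two of the $c_j$ are equal or incongruent modulo $\Gamma$.
\end{enumerate}
\end{prop}

\subsection{Tau functions}

Let $\V$ be the basic representation of the affine Lie algebra $\widehat{\f s}$, i.e.\ the vertex algebra of the root lattice. We recall some standard facts, see \cite{FK,FBZ}. The space $\V$ is graded by weight and degree. Vectors of weight $\lambda$ have degree at least $(\lambda,\lambda)/2$, and those of minimal degree form a line $\C|\lambda\rangle$. Let $\langle\lambda|$ be the homogeneous functional dual to $|\lambda\rangle$.

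Write $\ca Y(v,u)$ for the vertex operator of $v\in\V$. For $E\in\f s$ put $E(u)=\sum_nE_{(n)}u^{-n-1}=\ca Y(E_{(-1)}\vac,u)$. The correlation functions
\[
\langle\lambda|\ca Y(v_1,a_1)\cdots\ca Y(v_k,a_k)\vac
\]
are rational, with poles only at $a_j=a_l$, and are symmetric in the pairs $(v_j,a_j)$. The Laurent expansion in $a_1-a_j$ is obtained by omitting $\ca Y(v_1,a_1)$ and replacing $v_j$ by $\ca Y(v_1,a_1-a_j)v_j$. If $E^1,\dots,E^k$ are root vectors for roots $\gamma_1,\dots,\gamma_k$ with sum $\lambda$, then
\begin{equation}\label{coulomb}
\langle\lambda|E^1(a_1)\cdots E^k(a_k)\vac=\mathrm{const}\cdot\prod_{j<l}(a_j-a_l)^{(\gamma_j,\gamma_l)},\qquad\mathrm{const}\ne0 .
\end{equation}

Let $B$ be a commutative algebra. For $T\in B((u))$, the operator $E\otimes T=\Res_{u=0}T(u)E(u)$ acts on $B\otimes\V$. If $T=O(u^{-d})$, it raises degrees by at most $d$. The quadratic lower bound on degrees has two consequences. First, for a root vector $E$ of root $\beta$,
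\begin{equation}\label{kill}
(E\otimes T)|\lambda\rangle=0\qquad\text{if } T=O(u^{-(\beta,\lambda)}).
\end{equation}
Second, consider products of operators $E\otimes T$ in which all roots have the same sign and all pole orders are at most $d$. Such a product kills a given vector as soon as its length exceeds a bound depending only on $d$ and the degree of the vector. So the exponentials of these operators terminate. By the Campbell-Hausdorff formula they define actions of the groups $\sN(B((u)))$ and $\theta(\sN)(B((u)))$.

An algebra homomorphism $T:\ca K\to B((u))$, $\xi\mapsto T_\xi$, determines points $x_m\in\sN(B((u)))$ by $f(x_m)=T_{f^{(m)}}$. For $\ell\ge0$ define
\begin{equation}\label{tau}
v_\ell(T)=\theta^{-\ell}(x_{-\ell})\cdots\theta^{\ell-1}(x_{\ell-1})\,\theta^{\ell}(x_\ell)\vac,\qquad
\tau_{\lambda,\ell}(T)=\langle\lambda|v_\ell(T)\in B .
\end{equation}
To make this explicit, order the pairs $p=(m,\beta)$ with $|m|\le\ell$ lexicographically, and put $E_p=\theta^m(E_\beta)$ and $T_p=T_{y_\beta^{(m)}}$. Then
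\[
v_\ell(T)=\prod_p\exp(E_p\otimes T_p)\vac .
\]
Given a bound on the pole orders, $\tau_{\lambda,\ell}(T)$ is thus a fixed polynomial with complex coefficients in finitely many Laurent coefficients of the $T_p$.

For a chain and a point $w\in\C$, let $\ca T[w]$ be the homomorphism sending $\xi$ to the Laurent expansion of $\ca T_\xi(w+u;\bm z)$ at $u=0$, cf.\ Prop.~\ref{prop:hom}. We first evaluate \eqref{tau} at a site carrying a root module.

\begin{lem}\label{lem:local}
Let $L=L_{\alpha,n}$ and $\ell>|n|$. There is a finite set $\ca X$ of subquotients of tensor products of modules in $\ca I$ with the following property. Suppose that $V_j=L$, and that for each $X\in\ca X$ all factors of \eqref{Tz} other than $R_{0j}$ are holomorphic at $z_j$. Then
\[
v_\ell(\ca T[z_j])=\eta_L\,\ca A_j(\bm z)\otimes E_{(-1)}\vac,\qquad\text{where } E=\theta^n(E_\alpha).
\]
\end{lem}

\begin{proof}
Let $\ca X$ consist of the finitely many auxiliary modules used below, and put $T=\ca T[z_j]$. For $X\in\ca X$, any estimate $R_{XL}(u)=O(u^{-d})$ implies $T_X=O(u^{-d})$.

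By Prop.~\ref{prop:reg}, $T_L=Au^{-1}+O(1)$ with $A=\eta_L\ca A_j$. Let $L'=L_{\alpha,n-1}$, so that $L=L'^\vee$. By \eqref{cross}, $R_{L'L}(u)=\eta_L^{-1}uP^{t_1}+O(u^2)$. Hence $T_{L'}=A'u+O(u^2)$ for some $A'\in B$. By \eqref{hex},
\[
R_{L'\otimes L,L}(0)=P_{13}^{t_1}P_{23}=P_{23}P_{12}^{t_1}.
\]
The operator $P^{t_1}$ kills the kernel $J$ of $\ev:L'\otimes L\to\C$. Thus $R_{JL}(0)=0$, and so $T_J=O(u)$. Since $T_{L'}T_L=1+T_J$, we obtain
\begin{equation}\label{inverse}
A'A=1 .
\end{equation}

For $x\in\sN$ write $x=\exp(y_\alpha(x)E_\alpha)\,x'=x''\exp(y_\alpha(x)E_\alpha)$. As functions of $x$, the coordinates $y_\beta(x')$ and $y_\beta(x'')$ have weight $\beta$ and are left and right $\alpha$-invariant, respectively. We now apply the factors of \eqref{tau} from right to left, using Prop.~\ref{prop:input}(c) and \eqref{kill}.

The coordinates of $x_m$ for $m>n$, and those of $x_n'$, have no poles. The corresponding factors therefore fix $\vac$. Next,
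\[
\exp(E\otimes T_L)\vac=\vac+A\,E_{(-1)}\vac ,
\]
because $E_{(-1)}\vac$ is proportional to $|\gamma_L\rangle$ and is killed by $E\otimes T_L$. The following factor is $\exp(F\otimes T_{L'})$ with $F=\theta E$. At level one we have $F_{(1)}E_{(-1)}\vac=(F,E)\vac=-\vac$, and the higher modes of $F$ kill $E_{(-1)}\vac$. By \eqref{inverse}, the vector becomes
\[
(1-A'A)\vac+A\,E_{(-1)}\vac=A\,E_{(-1)}\vac .
\]
The remaining factors come from $x''_{n-1}$ and from $x_m$ with $m<n-1$. In them, the coefficient of the root vector of root $(-1)^m\beta$ is $O(u^{-d})$ with $d=((-1)^m\beta,\gamma_L)$. By \eqref{kill} they fix $|\gamma_L\rangle$.
\end{proof}

The next lemma combines the contributions of several poles into a single integral.

\begin{lem}\label{lem:ward}
Let $B$ be finite-dimensional. Let the $T_p$ be $B$-valued functions on $|u|<2\epsilon$, holomorphic except for poles of order at most $d$ at distinct points $a_1,\dots,a_k$ with $|a_j|<\epsilon$. Put $v_j=\prod_p\exp\bigl(E_p\otimes T_p(a_j+u)\bigr)\vac$. Then $\langle\lambda|\ca Y(v_1,a_1)\cdots\ca Y(v_k,a_k)\vac$ equals
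\begin{equation}\label{integral}
\sum_{n\ge0}\ \sum_{p_1\le\dots\le p_n}\frac1{\prod_pn_p!}\oint\!\cdots\!\oint\langle\lambda|E_{p_1}(u_1)\cdots E_{p_n}(u_n)\vac\prod_{r=1}^nT_{p_r}(u_r)\frac{du_r}{2\pi\mathrm i}.
\end{equation}
Here $n_p$ is the multiplicity of $p$ in $(p_1,\dots,p_n)$, and the contours are circles with $2\epsilon>|u_1|>\dots>|u_n|>\epsilon$. The terms vanish when $n$ exceeds a bound depending only on $\f s,\ell,k,d$.
\end{lem}

\begin{proof}
The correlation function in the integrand is unchanged if we insert $\ca Y(\vac,a_j)=\Id$ for each $j$. Integrate over $u_n,u_{n-1},\dots,u_1$ in this order. At each step the only poles inside the contour are at the $a_j$. By the expansion rule recalled above, the residue at $u_r=a_j$ applies $E_{p_r}\otimes T_{p_r}(a_j+u)$ to the vector inserted at $a_j$.

Thus the integration over $u_r$ acts on the tensor product of the $k$ inserted vectors as a sum of $k$ commuting operators, one in each factor. The exponential of this sum is the tensor product of the $k$ exponentials, which proves the formula. The bound on $n$ follows from the uniform termination of the exponentials in each $v_j$.
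\end{proof}

For $k=1$ and $a_1=0$, the lemma identifies \eqref{integral} with $\tau_{\lambda,\ell}(T)$. Together with \eqref{coulomb}, this is an explicit residue formula for the tau function.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $V$ be a module, for example any finite-dimensional irreducible one. Realize it as a subquotient of a module $M$ as in \eqref{M}, with $L_j=L_{\alpha_j,m_j}$. Choose $\ell>\max_j|m_j|$ and put
\[
\lambda_c=\sum_{j:\,c_j=c}(-1)^{m_j}\alpha_j\qquad\text{for } c\in\{c_1,\dots,c_k\}.
\]
There is a constant $\kappa\in\C^\times$, depending only on the factors of \eqref{M}, with the following property. For every boundary datum, every chain with $V_i=V$, and generic $\bm z$,
\begin{equation}\label{main}
\ca A_i(\bm z)=\kappa\prod_{c\in\{c_1,\dots,c_k\}}\tau_{\lambda_c,\ell}\bigl(\ca T[z_i+c]\bigr).
\end{equation}
\end{thm}

\begin{proof}
Both $\ca A_i$ and the transfer matrices are natural in $V_i$, so \eqref{main} passes to subquotients. We may therefore assume that $V=M$.

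Deform the chain by replacing its $i$-th site by $k$ sites $L_1,\dots,L_k$ with inhomogeneities $z_i+c_j+a_j$, where $\bm a\in\C^k$ is small. Let $\ca T^{\bm a}$ denote the transfer matrices of the deformed chain. Let $\ca A^{(j)}(\bm a)$ be the scattering matrix of $L_j$, and $\ca A(\bm a)$ that of the $k$ sites merged into one. The product \eqref{A} for $\ca A(\bm a)$ contains no factor $R_{L_jL_l}$. Hence, for generic $\bm z$, it is holomorphic at $\bm a=0$, where its value is $\ca A_i(\bm z)$.

Consider the finitely many auxiliary modules $X$ that occur in the $y_\beta^{(m)}$ with $|m|\le\ell$, or in the sets $\ca X$ of Lemma \ref{lem:local} for $L_1,\dots,L_k$. For generic $\bm z$, every factor of $\ca T^{\bm a}_X(z_i+c+u)$ is holomorphic at $(u,\bm a)=0$, except possibly the factors $R_{XL_j}(u-a_j+c-c_j)$. By Prop.~\ref{prop:input}(d), these are also holomorphic unless $c_j=c$. So there are $\epsilon>0$ and $d$ such that all the functions
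\[
\prod_{j:\,c_j=c}(u-a_j)^d\cdot\ca T^{\bm a}_X(z_i+c+u)
\]
are holomorphic for $|u|<2\epsilon$ and $|a_1|,\dots,|a_k|<\epsilon$.

Let $I_c(\bm a)$ be the sum \eqref{integral} for $\lambda=\lambda_c$ and $T_p(u)=\ca T_p^{\bm a}(z_i+c+u)$. For every $\bm a$ there are at most $k$ poles, each of order at most $kd$. By Lemma \ref{lem:ward} the sum can be truncated uniformly in $\bm a$. Since the contours are fixed, $I_c$ is holomorphic at $\bm a=0$, and
\[
I_c(0)=\tau_{\lambda_c,\ell}\bigl(\ca T[z_i+c]\bigr).
\]

Now let the $a_j$ be small and distinct. Then Lemma \ref{lem:local} applies to each site $L_j$. Write $\gamma_j=\gamma_{L_j}$. Lemma \ref{lem:ward} and \eqref{coulomb} give
\[
I_c(\bm a)=\kappa_c\prod_{\substack{j<l\\ c_j=c_l=c}}(a_j-a_l)^{(\gamma_j,\gamma_l)}\prod_{j:\,c_j=c}\ca A^{(j)}(\bm a),
\]
where $\kappa_c\neq0$ depends only on the root modules. The $\ca A^{(j)}(\bm a)$ commute, since they are multiples of residues of transfer matrices. Take the product over $c$ and apply Lemma \ref{lem:fus}. We obtain $\prod_cI_c(\bm a)=\chi(\bm a)\ca A(\bm a)$, where
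\[
\chi(\bm a)=\prod_c\kappa_c\ \prod_{\substack{j<l\\ c_j=c_l}}(a_j-a_l)^{(\gamma_j,\gamma_l)}\ \prod_{j<l}\rho_{L_jL_l}(c_j-c_l+a_j-a_l).
\]
By Prop.~\ref{prop:input}(b) and (d), $\chi$ is holomorphic and nonzero at $\bm a=0$. Letting $\bm a\to0$ gives \eqref{main} with $\kappa=\chi(0)^{-1}$.
\end{proof}

\begin{cor}
For every boundary datum, every chain and generic $\bm z$, all scattering matrices lie in the algebra generated by the transfer matrices of the fundamental modules. Each joint eigenvector of these transfer matrices is an eigenvector of every $\ca A_i(\bm z)$. Its eigenvalue is obtained by substituting the eigenvalues of the transfer matrices into \eqref{main}.
\end{cor}

\begin{remark}
For $k=1$, \eqref{main} reduces to \eqref{gaudin} by Lemma \ref{lem:local}. For the next simplest case, take $\f g=\widehat{\f{sl}}_2$ and let $V$ be any subquotient of $L_{\alpha,0}\otimes L_{\alpha,-1}$, a reducible product of two-dimensional modules. Denote by $T_{m,r}$ the coefficient of $u^r$ in $\ca T_{L_{\alpha,m}}(z_i+u;\bm z)$. Evaluating $\tau_{0,2}$ gives
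\[
\ca A_i=1-T_{0,-1}\,T_{-1,1}-T_{0,-1}\,T_{-1,0}^2\,T_{-2,1}.
\]
Here $\kappa=1$, as one sees by taking for $V$ the trivial subquotient.
\end{remark}

The second identity of \cite[Thm.~3.13]{V} extends as well. Write $\tau_V(w)$ for the right-hand side of \eqref{main} with $\ca T[z_i+c]$ replaced by $\ca T[w+c]$.

\begin{cor}
Suppose that the boundary datum is reflecting and that $V=V_i$ satisfies boundary unitarity, $K^\pm_{\bar V}(-u)K^\pm_V(u)\propto\Id$. Then for generic $\bm z$,
\[
\ca A_i(\bm z)^{-1}\propto\tau_{\bar V}(-z_i).
\]
\end{cor}

\begin{proof}
The module map $\check R$ which moves site $i$ to the last position intertwines the transfer matrices of the two chains, and also the scattering matrices of this site. So we may assume that $W=W_0\otimes V_z$, with $z=z_i$.

Let $W'=W_0\otimes\bar V_{-z}$. Since $R_{XV}=S_{\bar VX}$ and $S_{XV}=R_{X\bar V}$, the reflection equation \eqref{RE} reads
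\[
S_{\bar VX}(u-z)K^-_X(u)R_{X\bar V}(u+z)\,K^-_V(z)=K^-_V(z)\,S_{VX}(u+z)K^-_X(u)R_{XV}(u-z).
\]
Thus $K^-_V(z):W\to W'$ intertwines the transfer matrices. Let $\ca A'$ be the last scattering matrix of $W'$. By Thm.~\ref{thm:main} for $W'$, we have $\tau_{\bar V}(-z)=K^-_V(z)^{-1}\ca A'K^-_V(z)$ on $W$. Finally, omitting arguments,
\[
\ca A'K_V^-\ca A_i=R_{\bar VW_0}K^+_{\bar V}R_{W_0V}K^-_{\bar V}\cdot K^-_V\cdot R_{VW_0}K^+_VR_{W_0\bar V}K^-_V\propto K^-_V,
\]
by boundary unitarity and \eqref{unit}, applied from the middle outwards.
\end{proof}

\section{The regularity condition revisited}\label{sec:sharp}

Formula \eqref{main} involves subleading Laurent coefficients. One might hope for a value of a single, suitably normalized transfer matrix instead, perhaps with another auxiliary module or a linear combination of such modules. For regular $V$ this is Prop.~\ref{prop:reg}. For all other irreducible $V$ it is impossible.

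\begin{thm}\label{thm:sharp}
Fix a reflecting boundary datum. Let $V$ be irreducible and not regular, and let $0\ne\xi\in\ca K$. Take $V_1=\dots=V_N=V$ with $N$ sufficiently large; for $\xi=[V]$ it is enough that $N\ge(\dim V)^2$. Then for generic $\bm z$ the leading Laurent coefficient of $\ca T_\xi(u;\bm z)$ at $u=z_1$ is not proportional to $\ca A_1(\bm z)$.
\end{thm}

\begin{proof}
Write $\xi=\sum_X\xi_X[X]$, where $X$ runs through finitely many distinct irreducible modules including $V$; we allow $\xi_V=0$. Put $z=z_1$. For $r=(r_X)\in\bigoplus_X\End(X\otimes V)$ define
\[
\Phi(r)=\sum_X\Tr_XK'_X(z)S_{1X}(2z)\,\ca U_X\,(r_X)_{X1},\qquad
\ca U_X=S_{2X}\cdots S_{NX}K^-_XR_{XN}\cdots R_{X2},
\]
where the factors of $\ca U_X$ are those of \eqref{Tz} at $u=z$.

It suffices to show that $\Phi$ is injective. Indeed, let $r$ be the leading Laurent coefficient of $(\xi_XR_{XV}(u))_X$ at $u=0$. If $\Phi$ is injective, then $\Phi(r)$ is the leading coefficient of $\ca T_\xi$. By the proof of Prop.~\ref{prop:reg}, $\ca A_1$ is the image under $\Phi$ of the flip in the summand $X=V$. So proportionality would make $r_V$ a nonzero multiple of $P$, and $V$ would be regular.

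\emph{Reduction to a spanning statement.}
Let $Z=\bigoplus_X\End(X)$. Suppose that the matrix entries of $(\ca U_X)_X$ with respect to $V_2\otimes\dots\otimes V_N$ span $Z$. If $\Phi(r)=0$, then $\Tr_XK'_XS_{VX}\,Y\,r_X=0$ for each $X$ and all $Y\in\End(X)$. Writing $r_X=\sum r'\otimes r''$, this means that
\[
\sum s'r''\otimes r'K'_Xs''=0 .
\]
By \eqref{skew} it follows that $r_XK'_X=0$, so $r_X=0$.

\emph{The spanning statement.}
Let $M(w)\in\End(V\otimes Z)$ be given on the summand $\End(X)$ by $Y\mapsto S_{VX}(w+z)\,Y\,R_{XV}(z-w)$. Let $\ca E(w)\subset\End(Z)$ be the span of its matrix entries with respect to $V$. The entries of $(\ca U_X)_X$ span the space
\[
\ca E(z_2)\cdots\ca E(z_N)\,(K^-_X(z))_X .
\]
Identify $\End(X)$ with the module $Z_X=(X^\vee)_z\otimes\bar X_{-z}$. For generic $z$ these modules are irreducible, and their Drinfeld polynomials show that they are pairwise non-isomorphic, cf.\ \cite{CP,KS}. By \eqref{hex}--\eqref{cross}, on $V\otimes Z_X$ we have
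\begin{equation}\label{Mw}
M(w)=\rho_{XV}(z-w)\,R_{VZ_X}(w)=\rho_{XV}(z-w)\,\rho_{VZ_X}(w)\,R_{Z_XV}(-w)^{-1}.
\end{equation}

Let $Z'\subsetneq Z$ be a subspace with nonzero projection to each $Z_X$. For generic $w$ the projections of $\ca E(w)Z'$ are again nonzero, since $M(w)$ is invertible. We claim that $\dim\ca E(w)Z'>\dim Z'$ for generic $w$. By induction this gives the spanning statement for $N\ge\dim Z$.

Suppose instead that $\dim\ca E(w)Z'\le\dim Z'$ for all $w$. The universal R-matrix has the expansion
\[
R(u)=H\Bigl(1+e^{u/h}\sum_b\mathsf e'_b\otimes\mathsf f'_b+O(e^{2u/h})\Bigr).
\]
Here $H$ acts on vectors of weights $\mu,\nu$ by $q^{\pm(\mu,\nu)}$, with a fixed sign, and $\mathsf e'_b,\mathsf f'_b$ equal $\mathsf e_b,\mathsf f_b$ up to nonzero scalars and powers of $\mathsf t_b$. Let $H_\mu\in\End(Z)$ be the action of $H$ when the weight in $V$ is $\mu$. Since $V$ is not regular, it is nontrivial, so all $\mathsf e_b$ and $\mathsf f_b$ act on it by nonzero operators.

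Put $w=w_0+n\varpi$ with $w_0$ generic, and let $n\to+\infty$. The scalar factors in \eqref{Mw} do not depend on $n$. In a weight basis of $V$, the diagonal entries of $M(w)$ therefore tend to operators $DH_\mu$, with a fixed invertible $D$. For each $b$, a suitably rescaled off-diagonal entry tends to $DH_{\mu}\mathsf f_b'$ for some weight $\mu$ of $V$.

By semicontinuity of rank, the images of $Z'$ under all these limits span a space of dimension at most $\dim Z'$. Hence $H_\mu Z'$ is independent of $\mu$, and $\mathsf f'_bZ'\subset Z'$. Every simple root is a difference of two weights of $V$, so $Z'$ is stable under all $\mathsf t_b$ and $\mathsf f_b$. The same argument for $n\to-\infty$, using the second expression in \eqref{Mw}, shows that $Z'$ is stable under all $\mathsf e_b$. Thus $Z'$ is a submodule with nonzero projection to each $Z_X$. This forces $Z'=Z$, a contradiction.
\end{proof}

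\section{Outlook}\label{sec:outlook}

Thm.~\ref{thm:main} requires the R-matrices to come from a quantum affine algebra, and the K-matrices to be defined on all modules compatibly with fusion. Some structural assumption is unavoidable once regularity is dropped. For example, for $R=S=\Id$ all matrices $K^\pm$ satisfy the reflection equations and the transfer matrix is a scalar, whereas $\ca A_i=K_i^+K_i^-$ is arbitrary.

We have not treated rational or elliptic R-matrices, or the case $|q|=1$. The proof of Thm.~\ref{thm:main} uses only the formal properties in Section \ref{sec:T} and Prop.~\ref{prop:input}. It would apply to Yangians once the analogue of that proposition is established. The theorem also says nothing about an individual $\ca A_i(\bm z)$ when $z_i$ is in resonance with another site or with a boundary.

\appendix

\section{Proof of Proposition \ref{prop:input}}\label{app}

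We first work over $\mathbf k=\overline{\C(\mathsf q)}$, with $\mathsf q$ an indeterminate, and then specialize $\mathsf q$ to $q$. In this appendix shifts are taken in the homogeneous gradation, with multiplicative parameter $\zeta=e^u$. This changes $R_{XY}(u)$ by a conjugation in $X$ which is holomorphic in $u$ and trivial at $u=0$, so it affects none of the assertions. We write $\ca DX=X^\vee$.

\subsection{Results from the literature}

Statements (K1)--(K3) below are taken from \cite{KKOP1} and \cite[Secs.~2, 4, 6]{KKOP2} and hold in all affine types. Our $\check R_{XY}(\zeta)$ is the inverse of the map denoted there by $R^{\mathrm{univ}}_{Y,X_\zeta}$.

\smallskip
(K1) We have $\ca D^2X\cong X_{\tilde p}$, where $\tilde p$ is a positive power of $\mathsf q$. For irreducible $X,Y$,
\begin{equation}\label{prod}
R_{XY}(\zeta)=g_{XY}(\zeta)\,\mathbf R_{XY}(\zeta),
\end{equation}
where $g_{XY}$ is a finite product of factors $\prod_{n\ge0}(1-a\tilde p^n\zeta)^{\pm1}$ with $a\in\mathbf k^\times$, and $\mathbf R_{XY}$ is a matrix Laurent polynomial which vanishes nowhere on $\mathbf k^\times$. The product $\delta_{XY}(\zeta)=\mathbf R_{YX}(\zeta^{-1})\mathbf R_{XY}(\zeta)$ is a nonzero scalar. Its order of vanishing at $\zeta=1$ is denoted by $\f d(X,Y)$. It satisfies $\f d(X,Y)=\f d(Y,X)=\f d(\ca DX,\ca DY)$.

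\smallskip
(K2) The Hernandez-Leclerc category $\ca C^0$ is closed under tensor products, subquotients and $\ca D^{\pm1}$. It is generated by one connected component of the graph whose vertices are the fundamental modules and whose edges are the pairs with $\f d>0$. This component contains a shift of every fundamental module, and the spectral parameters occurring in it are roots of unity times rational powers of $\mathsf q$. Let $\Gamma_0$ be the group of shifts preserving it. Then the elements of $\Gamma_0$ are of the same form, and $\f d(X_a,Y)=0$ for irreducible $X,Y\in\ca C^0$ and $a\notin\Gamma_0$.

\smallskip
(K3) There is an exact monoidal functor from the finite-dimensional graded modules of the quiver Hecke algebra of some $\f s$ of type ADE to $\ca C^0$, namely the functor of a complete duality datum. It preserves irreducibility \cite[Thm.~4.10]{KKOP2}. The image $L_\alpha$ of the irreducible module of weight $\alpha$ is real. Every irreducible module in $\ca C^0$ is a subquotient of a tensor product of modules $\ca D^mL_\alpha$. If $X,X'$ are the images of irreducible modules $M,M'$ of weights $\beta,\beta'$, then
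\begin{equation}\label{d}
\f d(\ca D^nX,X')=0\quad\text{for }|n|\ge2,\qquad\sum_{n\in\Z}(-1)^n\f d(\ca D^nX,X')=-(\beta,\beta').
\end{equation}
The two numbers $\f d(\ca D^{\pm1}X,L_\alpha)$ are the two crystal statistics $\varepsilon_\alpha(M)$ and $\varepsilon^*_\alpha(M)$, in an order independent of $M$ and $\alpha$.

\smallskip
By \cite{KL}, the complexified Grothendieck ring of these quiver Hecke modules, with the grading forgotten, is $\C[\sN]$. The irreducible module of weight $\alpha$ corresponds to $y_\alpha$. The two $\alpha$-restriction functors induce the derivations by $E_\alpha$ from the two sides. Their kernels have as bases the irreducible modules with $\varepsilon_\alpha=0$ and with $\varepsilon_\alpha^*=0$, respectively.

If necessary we compose this identification with the anti-automorphism of $\sN$ fixing each $\exp(\C E_\alpha)$ pointwise. We may then assume that the left $\alpha$-invariant functions are spanned by the basis elements with $\f d(\ca DX,L_\alpha)=0$, and the right $\alpha$-invariant functions by those with $\f d(\ca D^{-1}X,L_\alpha)=0$. Define $f^{(m)}$ by applying the functor and then $\ca D^m$, and put $L_{\alpha,m}=\ca D^mL_\alpha$. The maps $f\mapsto f^{(m)}$ are homomorphisms because the Grothendieck ring is commutative.

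\subsection{Pole orders}

Let $\nu(X,Y)\in\Z$ be the order of the pole of $g_{XY}$ at $\zeta=1$, counted from the infinite products. We have $R_{XY}(\zeta)^{-1}=g_{XY}^{-1}\delta_{XY}^{-1}\mathbf R_{YX}(\zeta^{-1})$, so \eqref{cross} gives
\[
\nu(\ca D^{-1}X,Y)=\f d(X,Y)-\nu(X,Y).
\]
For $n\gg0$ the function $g_{XY}$ has no zero or pole at $\tilde p^n$. Hence $\nu(\ca D^{2n}X,Y)=0$ for $n\gg0$, and therefore
\begin{equation}\label{nu}
\nu(X,Y)=\sum_{n\ge1}(-1)^{n-1}\f d(\ca D^nX,Y).
\end{equation}
For $X$ as in (K3), \eqref{d} and \eqref{nu} give
\[
\nu(\ca D^mX,\ca D^nL_\alpha)=\begin{cases}
0,&m>n,\\
\f d(\ca DX,L_\alpha),&m=n,\\
\f d(\ca D^{-1}X,L_\alpha)-(\beta,\alpha),&m=n-1,\\
(-1)^{m-n}(\beta,\alpha),&m<n-1.
\end{cases}
\]
This proves (c) over $\mathbf k$. It also shows that $\nu(L,L)=1$ for each root module $L$. As $L\otimes L$ is irreducible, $\mathbf R_{LL}(1)$ is a nonzero multiple of $P$. This proves (a).

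The pole order of $\rho_{XY}=g_{XY}(\zeta)g_{YX}(\zeta^{-1})\delta_{XY}(\zeta)$ at $\zeta=1$ is
\[
\nu(X,Y)+\nu(Y,X)-\f d(X,Y)=-\sum_{n\in\Z}(-1)^n\f d(\ca D^nX,Y).
\]
For root modules $L,L'$ this equals $(\gamma_L,\gamma_{L'})$ by \eqref{d}, which proves (b).

Finally, let $X,Y\in\ca C^0$ be irreducible. By (K2), and by \eqref{nu} applied to the shifts of $X$, all zeros and poles of $g_{XY}$ and $\delta_{XY}$ in $\mathbf k^\times$ lie in $\Gamma_0$. Since $\tilde p\in\Gamma_0$, the parameters $a$ in $g_{XY}$ can be taken in $\Gamma_0$ as well.

\subsection{Specialization}

Choose a valuation ring $\ca O\subset\mathbf k$ containing $\C$, with residue field $\C$, such that $\mathsf q^r$ reduces to $q^r$ for all $r\in\Q$. The elements of $\Gamma_0$ are units, and reduction is injective on $\Gamma_0$ because $|q|<1$. Let $\Gamma$ be the group of those $c\in\C$ for which $e^c$ is the reduction of an element of $\Gamma_0$.

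The fundamental modules in $\ca C^0$ have invariant $\ca O$-lattices, spanned by their global bases \cite{Ka}. Hence so do all subquotients of their tensor products. Reduction of lattices defines a ring homomorphism from the Grothendieck ring of $\ca C^0$ to $\ca K$, compatible with $\ca D$. We compose $f\mapsto f^{(m)}$ with it, and let $\ca I$ be the set of all composition factors of the reductions.

The coefficients of the universal R-matrix have poles only at $\mathsf q=0$ and at roots of unity \cite{Da}. So $R_{XY}$ preserves the lattices and reduces to the universal R-matrix at $q$. Since $g_{XY}$ is a unit in $\ca O[[\zeta]]$, the matrix $\mathbf R_{XY}$ also preserves the lattices, and its reduction is generically invertible. In particular the reduction of $\delta_{XY}$ is nonzero.

By injectivity on $\Gamma_0$, the zeros and poles of $g_{XY}$ and $\delta_{XY}$ keep their orders under reduction, and no others appear. The reduced infinite products converge. Thus \eqref{prod} shows that the reduced R-matrix is meromorphic, with pole orders at most those over $\mathbf k$. By naturality the same bounds hold for composition factors. This proves (b), (c) and (d).

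For a root module $L$ we have $\mathbf R_{LL}(1)^2=\delta_{LL}(1)$, and the right-hand side has nonzero reduction. So the reduction of $L$ satisfies the formula in (a). It is irreducible: if $Y$ is a submodule of it, then $R_{LL}$ preserves $Y\otimes L$, hence so does $P$, and thus $Y=0$ or $Y=L$. This proves (a).

It remains to prove (e). Every irreducible module at $q$ is a subquotient of a tensor product of fundamental modules \cite{CP}, and hence so is every module. By comparing highest weights, each fundamental module is a composition factor of a shift, by some $c\in\C$, of the reduction of a fundamental module $F\in\ca C^0$. Shifting $F$ by an element of $\Gamma_0$ changes $c$ by an element of $\Gamma$. We can therefore choose the finitely many shifts that occur so that any two are equal or incongruent modulo $\Gamma$. By (K3), each composition factor of the reduction of $F$ occurs in a tensor product of root modules. This proves (e). \qed

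\end{document}
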